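\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\List}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\avg}{avg}

\title{Nearly sharp bounds for packing Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kneser graph $\KG(n,k)$ records which $k$-subsets of an $n$-set are disjoint. In their work on the sunflower lemma, Alweiss, Lovett, Wu and Zhang showed that two edge-disjoint copies of it fit on the same vertex set only if $k=\Omega(n/\log^2 n)$, and conjectured that $k=\Omega(n)$ is needed. We disprove this conjecture. For $q=n/k$, we pack $\lfloor \exp(n/q^{30q})\rfloor$ copies, which is about $\exp(\sqrt n)$ or more already for some $k=O(n\log\log n/\log n)$. We also prove a nearly matching lower bound on $k$. Together these show that packings first appear at $k=n/(\log n)^{1+o(1)}$.
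\end{abstract}

\section{Introduction}

Let $X$ be a set of size $n$, let $1\le k\le n/2$, and write $\binom Xk$ for the family of $k$-subsets of $X$. Throughout, $q=n/k$, and logarithms are natural.

\begin{definition}[Packing number]
The \emph{Kneser graph} $\KG(n,k)$ is the graph on $\binom Xk$ in which disjoint sets are adjacent. Its \emph{packing number} $P(n,k)$ is the largest number of pairwise edge-disjoint copies of $\KG(n,k)$ in the complete graph on $\binom nk$ vertices.
\end{definition}

Since $\KG(n,k)$ has no isolated vertex, $1\le P(n,k)<2^n$. When $k$ is much larger than $\sqrt n$, few pairs of $k$-sets are disjoint, so counting edges leaves room for many copies. Alweiss, Lovett, Wu and Zhang \cite{ALWZ} found a much stronger obstruction. It comes from the spread lemma, which is the main tool in their bound for sunflowers.

\begin{theorem}[{\cite[Theorem 4.3]{ALWZ}}]
\label{thm:old}
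If $P(n,k)\ge2$, then $k=\Omega(n/\log^2 n)$.
\end{theorem}

They conjectured that the logarithms can be removed altogether.

\begin{conjecture}[Kneser packing conjecture {\cite[Conjecture 4.4]{ALWZ}}]
\label{conj:packing}
If $P(n,k)\ge2$, then $k=\Omega(n)$.
\end{conjecture}

Alweiss \cite{Alweiss} later returned to the conjecture and proposed a generalization. On the side of constructions, the theorem of Sauer and Spencer \cite{SS} packs two copies when $2\binom{n-k}{k}^2<\binom nk$, which requires $k$ to be a large enough constant fraction of $n$. We know of no earlier improvement in either direction.

We show that Conjecture~\ref{conj:packing} is false, and that it stays false when two copies are replaced by a very large number of copies.

\begin{theorem}[Main theorem, packings]
\label{thm:main}
For all $1\le k\le n/2$,
$$
P(n,k)\ge\left\lfloor \exp\left(n/q^{30q}\right)\right\rfloor .
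$$
\end{theorem}

For bounded $q$ this gives $P(n,k)=\exp(\Theta(n))$, and for $q=o(\log n/\log\log n)$ it gives $P(n,k)=\exp(n^{1-o(1)})$. If $q$ is only slightly larger than $\log n$, then not even two copies fit.

\begin{theorem}[Main theorem, lower bound]
\label{thm:lower}
There is a constant $C$ such that, for all sufficiently large $n$,
$$
q\ge C\,\frac{\log n\,\log\log n}{\log\log\log n}\qquad\text{implies}\qquad P(n,k)=1 .
$$
\end{theorem}

If $n$ is large and $q\le \log n/(60\log\log n)$, then $q^{30q}\le\sqrt n$. So the two theorems locate the transition up to a factor smaller than $(\log\log n)^2$.

\begin{corollary}
\label{cor:threshold}
Let $k_0(n)$ be the least $k$ with $P(n,k)\ge2$. For large $n$,
$$
\frac{n\log\log\log n}{C\log n\,\log\log n}\le k_0(n)\le\left\lceil\frac{60\,n\log\log n}{\log n}\right\rceil .
$$
In particular, $k_0(n)=n/(\log n)^{1+o(1)}$.
\end{corollary}

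These results concern the packing problem only. They give no new bound for the sunflower lemma itself, whose status we recall in Section~\ref{sec:related}.

\subsection{Intersecting systems with uniform halves}

We use the reformulation behind Theorem~\ref{thm:old}. Say that two pairs of sets $(A,B)$ and $(A',B')$ \emph{intersect} if $A\cap A'\ne\emptyset$ or $B\cap B'\ne\emptyset$.

\begin{lemma}
\label{lemma:reformulation}
We have $P(n,k)\ge m$ if and only if there are permutations $\pi_1,\ldots,\pi_m$ of $\binom Xk$ such that, for all $i\ne j$ and all $S,S'\in\binom Xk$, the pairs $(\pi_i(S),\pi_j(S))$ and $(\pi_i(S'),\pi_j(S'))$ intersect.
\end{lemma}

\begin{proof}
Every copy of $\KG(n,k)$ on the vertex set $\binom Xk$ is obtained from a permutation $\pi$ by joining $S$ to $S'$ when $\pi(S)\cap\pi(S')=\emptyset$. The condition says that no edge lies in both the $i$th and the $j$th copy.
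\end{proof}

A packing of two copies is therefore an intersecting set system on two copies of $X$, in which each half of a random member is exactly uniform on $\binom Xk$. Such a system is spread in the following sense.

\begin{definition}[Spread]
A random set $S$ is \emph{$\kappa$-spread} if $\Pr[B\subset S]\le\kappa^{-|B|}$ for every set $B$.
\end{definition}

Let $\U(X,p)$ be the law of a random subset of $X$ that contains each point independently with probability $p$. We use the spread lemma of \cite{ALWZ} in the sharpened form that follows from work of Frankston, Kahn, Narayanan and Park \cite{FKNP} and Rao \cite{Rao}; see \cite[Section 4]{ALWZ}.

\begin{theorem}[Spread lemma]
\label{thm:spread}
There is a constant $C_0$ with the following property. Let $w\ge2$ and $0<p,\varepsilon<1/2$. Let $S$ be a $\kappa$-spread random subset of $X$ of size at most $w$, where $\kappa\ge (C_0/p)\log(w/\varepsilon)$. Then, with probability at least $1-\varepsilon$, a sample from $\U(X,p)$ contains some set in the support of $S$.
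\end{theorem}

It follows that an intersecting system of $w$-sets is at most $O(\log w)$-spread. Lovett, Solomon and Zhang \cite{LSZ} gave intersecting systems that are $\Omega(\log w/\log\log w)$-spread. In their example the ground set is divided into rows, and each member contains one whole row and meets all the others. This is the starting point of our construction. The difficulty is that, in a packing, \emph{every} $k$-set must occur exactly once in each half, including the sets that contain no row and miss most rows.

\subsection{Proof overview}

For Theorem~\ref{thm:main}, we place in $X$ many panels, each made of rows of length about $2q$. On most panels, a typical set $S$ contains some row and misses only a small fraction of the rows. We rearrange the contents of the rows so that the full rows stay full and the empty rows become nonempty. The old and the new set then share a row, and together they meet every row, as in the example of \cite{LSZ}. To get many copies, we choose the panels to rearrange according to an error-correcting code. This treats all but an exponentially small fraction of the $k$-sets.

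The remaining sets need a second mechanism. To each point $x$ outside the panels we attach a set $L_x$, and we require every pair $(A,B)$ that we use to have $x\in A$ or $B\cap L_x\ne\emptyset$. A pair with $x\in A$ and $L_x\subset B$ then intersects all the others. Since every $k$-set contains some such $x$, every $k$-set can be put in a pair of this kind. We choose the sets $L_x$ small enough that the sets containing $L_x$ far outnumber the atypical sets. We also choose them large enough that the new requirement is rarely violated and is cheap to restore.

For Theorem~\ref{thm:lower}, let $\pi$ be a permutation and let $S$ be uniform. The pair $(S,\pi(S))$ may be only about $\sqrt q$-spread, which is the reason for the square in Theorem~\ref{thm:old}. We treat the two halves differently. An entropy argument shows that $\pi(S)$ remains $(q/5)$-spread after we condition $S$ to avoid a sparse random set $R$. The spread lemma then gives an $S$ that avoids $R$ and has $\pi(S)$ inside a second random set $R'$. Exchanging the two halves gives an $S'$ inside $R$ whose image avoids $R'$.

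\paragraph{Paper organization.}
Section~\ref{sec:main} constructs the packings, and Section~\ref{sec:lower} proves the lower bound. The two sections are independent. Section~\ref{sec:related} discusses related work and the remaining gap.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Put $Q=q^q$ and $m=\lfloor\exp(n/Q^{30})\rfloor$. Since $q\ge2$, we have $Q\ge2q\ge4$. There is nothing to prove if $m=1$, so assume $m\ge2$. Then $n\ge Q^{30}\log2\ge Q^{29}\ge4^{29}$, and hence
\begin{equation}
\label{eq:large}
n/Q^{13}\ge Q^{16},\qquad n/Q^{13}\ge\sqrt n\ge2\log(2n+2).
\end{equation}

\subsection{A local step}

Let $t=\lceil2q\rceil$ and $M=\lceil20q^t\rceil$. A \emph{panel} is a copy of $[M]\times[t]$, and its \emph{rows} are the sets $\{i\}\times[t]$. With respect to a subset $I$ of the panel, a row is \emph{full} if it is contained in $I$, \emph{empty} if it is disjoint from $I$, and \emph{partial} otherwise.

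\begin{definition}
A subset of a panel is \emph{good} if it has at least one full row and has no more empty rows than partial rows. Otherwise it is \emph{bad}.
\end{definition}

\begin{lemma}
\label{lemma:local}
There is a size-preserving permutation $\varphi$ of the subsets of a panel that fixes every bad subset and has the following properties for every good subset $I$:
\begin{enumerate}[(i)]
\item some row is contained in $I\cap\varphi(I)$;
\item every row meets $I\cup\varphi(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nonempty $F\subset[M]$ and an integer $a\ge0$ with $2a\le M-|F|$. Consider the subsets whose full rows are indexed by $F$ and which have exactly $a$ empty rows. These classes partition the good subsets. A member of the class is specified by two pieces of data, which can be chosen independently: the $a$-set $E\subset[M]\setminus F$ of its empty rows, and the list of the contents of its partial rows from top to bottom.

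Take two copies of $\binom{[M]\setminus F}{a}$ and join disjoint sets. This bipartite graph is regular of degree $\binom{M-|F|-a}{a}\ge1$, so it has a perfect matching $E\mapsto E'$. Let $\varphi$ replace $E$ by $E'$ and keep the list. This permutes the class and preserves size. Any row indexed by $F$ gives (i), and $E\cap E'=\emptyset$ gives (ii).
\end{proof}

Choose $\ell=\lfloor k/(2Mt)\rfloor$ disjoint panels inside $X$. Let $Y$ be their union and let $G=X\setminus Y$. Then $|Y|\le k/2$, so $|G|\ge3n/4$, and every $k$-set has at least $k/2$ points in $G$. From $t\le3q\le2Q$, $M\le21Q^3$ and $k\ge2n/Q$ we obtain
\begin{equation}
\label{eq:ell}
\ell\ge\frac{n}{42Q^5}-1\ge\frac n{Q^8}.
\end{equation}
Call a subset of $X$ \emph{exceptional} if its intersections with at least $\ell/8$ of the panels are bad. This depends only on its intersection with $Y$.

\begin{lemma}
\label{lemma:exceptional}
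The fraction of $k$-sets that are exceptional is at most $(n+1)\exp(-n/Q^8)$.
\end{lemma}

\begin{proof}
Sample $S\sim\U(X,1/q)$. A row is empty with probability at most $e^{-2}$ and full with probability $q^{-t}\le1/16$, so it is partial with probability at least $0.8$. By Hoeffding's inequality and $M\ge320$, a given panel has fewer than $M/2$ partial rows with probability at most $e^{-0.18M}\le e^{-20}$. It has no full row with probability $(1-q^{-t})^M\le e^{-20}$. So it is bad with probability at most $e^{-19}$, independently of the other panels. Hence $S$ is exceptional with probability at most $2^\ell e^{-19\ell/8}\le e^{-\ell}$.

The most likely value of $|S|$ is $k$, so $\Pr[|S|=k]\ge1/(n+1)$. Conditioning on this event and using \eqref{eq:ell} gives the lemma.
\end{proof}

\subsection{Anchors}

Set $h=\lfloor n/Q^{11}\rfloor$ and $\eta=\exp(-n/Q^{13})$. Since $h\ge n/(2Q^{11})$ and $8q\le Q^2$, and by \eqref{eq:large},
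\begin{equation}
\label{eq:eta}
e^{-h/(4q)}\le\eta,\qquad n\eta\le1/2 .
\end{equation}
Given $h$-sets $L_x\subset G$ for $x\in G$, define for every $S\subset X$
$$
Z(S)=\{x\in G: L_x\cap S=\emptyset\}.
$$

\begin{claim}
\label{claim:disperser}
The sets $L_x$ can be chosen so that $|Z(S)|\le Q^{13}$ whenever $|S\cap G|\ge k/2$.
\end{claim}

\begin{proof}
Choose them uniformly and independently. For a fixed such $S$, each $L_x$ misses $S$ with probability at most $(1-k/(2n))^h\le e^{-h/(2q)}\le\eta^2$. So a fixed set of more than $Q^{13}$ points lies in $Z(S)$ with probability at most $e^{-2n}$. There are at most $4^n$ choices for $S$ and this set, and $4^ne^{-2n}<1$.
\end{proof}

Fix such a choice for the rest of the section.

\begin{definition}
A set $S$ is \emph{anchored} if $Z(S)=\emptyset$ and $\{x\}\cup L_x\subset S$ for some $x\in G$. A pair $(A,B)$ is \emph{closed} if $Z(A)\subset B$ and $Z(B)\subset A$. It is \emph{tied} if, for some $x\in G$, one of its two sets contains $x$ and the other contains $L_x$.
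\end{definition}

All three properties depend only on intersections with $G$. If $S$ is anchored, then $(S,S)$ is closed and tied.

\begin{claim}
\label{claim:tied}
Every tied pair intersects every closed pair.
\end{claim}

\begin{proof}
Let $(A,B)$ be tied and $(A',B')$ closed. By symmetry, assume $x\in A$ and $L_x\subset B$. If $B'$ meets $L_x$, then it meets $B$. Otherwise $x\in Z(B')\subset A'$, so $x\in A\cap A'$.
\end{proof}

\begin{lemma}
\label{lemma:count}
Let $V$ be $G$ or $X$, let $k/2\le s\le k$ be an integer, and let $T$ be a uniform $s$-subset of $V$. Then:
\begin{enumerate}[(i)]
\item $\Pr[Z(T)\ne\emptyset]\le n\eta$;
\item $\Pr[T\text{ is anchored}]\le n\eta$;
\item if $D\subset G$ and $|D|\le k/4$, then $\Pr[D\subset T\text{ and }Z(T)=\emptyset]\ge\frac12e^{-Q|D|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be as in (iii). Then
$$
\Pr[D\subset T]\ge\left(\frac{s-|D|}{n}\right)^{|D|}\ge(4q)^{-|D|}\ge e^{-Q|D|}.
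$$
Given $D\subset T$, the set $T\setminus D$ is a uniform subset of $V\setminus D$ of a fixed size that is at least $k/4$. It misses a given $L_x$ disjoint from $D$ with probability at most $(1-h/n)^{k/4}\le\eta$, by \eqref{eq:eta}. So $\Pr[Z(T)\ne\emptyset\mid D\subset T]\le n\eta\le1/2$. This proves (iii), and the case $D=\emptyset$ proves (i). For (ii), each $L_x$ lies in $T$ with probability at most $(s/|V|)^h\le(2/3)^h\le\eta$.
\end{proof}

\subsection{An absorption step}

We deal with a rare set by giving it $m-1$ private partners and permuting these $m$ sets cyclically. We will do this twice.

\begin{lemma}
\label{lemma:teams}
Let $\Ex\subset\Omega$ be finite sets. Suppose that each $y\in\Ex$ has a list $\List(y)\subset\Omega\setminus\Ex$ of size at least $(m-1)|\Ex|$. Then there are permutations $\tau_1,\ldots,\tau_m$ of $\Omega$ such that, for every $\omega\in\Omega$ and $i\ne j$, one of the following holds:
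\begin{enumerate}[(a)]
\item $\tau_i(\omega)=\tau_j(\omega)=\omega$ and $\omega\notin\Ex$;
\item $\tau_i(\omega)$ and $\tau_j(\omega)$ are distinct members of $\{y\}\cup\List(y)$ for some $y\in\Ex$.
\end{enumerate}
\end{lemma}

\begin{proof}
Greedily choose $m-1$ members of each list, never choosing an element twice. Arrange $y$ and the members chosen from $\List(y)$ in a cycle of length $m$. Let $\tau_i$ rotate every cycle by $i$ steps and fix all other elements.
\end{proof}

From now on, let $\Omega$ be the family of $k$-sets that are exceptional or anchored.

\begin{lemma}
\label{lemma:absorb}
There are permutations $\tau_1,\ldots,\tau_m$ of $\Omega$ such that $(\tau_i(S),\tau_j(S))$ is closed and tied for all $S\in\Omega$ and $i\ne j$.
\end{lemma}

\begin{proof}
Let $\Ex$ be the family of exceptional $k$-sets. For $S\in\Ex$, choose $x\in S\cap G$ and put
$$
D=Z(S)\cup\{x\}\cup L_x .
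$$
Let $\List(S)$ consist of the $k$-sets $T\notin\Ex$ with $D\subset T$ and $Z(T)=\emptyset$. These sets are anchored, so they lie in $\Omega\setminus\Ex$.

By Claim~\ref{claim:disperser}, $|D|\le Q^{13}+1+h\le2n/Q^{11}\le k/4$. By Lemma~\ref{lemma:count}(iii), the fraction of $k$-sets $T$ with $D\subset T$ and $Z(T)=\emptyset$ is at least
$$
\tfrac12\exp(-2n/Q^{10})\ge m(n+1)\exp(-n/Q^8).
$$
The last inequality holds because, by \eqref{eq:large},
$$
\frac n{Q^8}-\frac{2n}{Q^{10}}-\frac n{Q^{30}}\ge\frac n{2Q^8}\ge\log(2n+2).
$$
Lemma~\ref{lemma:exceptional} now gives $|\List(S)|\ge m|\Ex|-|\Ex|$, so Lemma~\ref{lemma:teams} applies.

In case (a), the pair consists of the same anchored set twice, so it is closed and tied. In case (b), it consists of two distinct members of $\{S\}\cup\List(S)$ for some $S\in\Ex$. At least one of them belongs to $\List(S)$ and so contains $L_x$, and both contain $x$. Hence the pair is tied. It is closed because every $T\in\List(S)$ satisfies $Z(T)=\emptyset$ and $Z(S)\subset T$.
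\end{proof}

\begin{lemma}
\label{lemma:outer}
For each integer $k/2\le s\le k$, there are permutations $\sigma_1,\ldots,\sigma_m$ of the non-anchored $s$-subsets of $G$ such that $(\sigma_i(U),\sigma_j(U))$ is closed for all such $U$ and all $i\ne j$.
\end{lemma}

\begin{proof}
Let $\Ex$ be the family of $s$-sets $U\subset G$ with $Z(U)\ne\emptyset$. None of them is anchored. For $U\in\Ex$, let $\List(U)$ consist of the non-anchored $s$-sets $T\subset G$ with $Z(U)\subset T$ and $Z(T)=\emptyset$. We have $|Z(U)|\le Q^{13}\le k/4$. So Lemma~\ref{lemma:count} shows that, within $\binom Gs$, the family $\Ex$ has density at most $n\eta$, while each list has density at least
$$
\tfrac12\exp(-Q^{14})-n\eta\ge(m-1)n\eta .
$$
Here we used that, by \eqref{eq:large},
$$
\frac n{Q^{13}}-Q^{14}-\frac n{Q^{30}}\ge\frac n{2Q^{13}}\ge\log(2n).
$$
Apply Lemma~\ref{lemma:teams} to the non-anchored $s$-sets. In both of its cases, either both sets of the pair have empty $Z$, or one is some $U\in\Ex$ and the other lies in $\List(U)$. Either way the pair is closed.
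\end{proof}

\subsection{Putting everything together}

By Hoeffding's inequality, a Hamming ball of radius $\ell/4$ in $\{0,1\}^\ell$ has at most $2^\ell e^{-\ell/8}$ points. By \eqref{eq:ell}, $m\le e^{\ell/8}$. So we can greedily choose $c_1,\ldots,c_m\in\{0,1\}^\ell$ such that any two differ in at least $\ell/4$ coordinates. Index the coordinates by the panels. For $I\subset Y$, let $\varphi_i(I)$ be obtained by applying $\varphi$ on each panel where $c_i$ equals $1$ and leaving the other panels alone. The map $\varphi_i$ is a permutation that preserves size and does not change which panels are bad.

We now define $\pi_i$ on $\binom Xk$. If $S\in\Omega$, let $\pi_i(S)=\tau_i(S)$. Otherwise, let
$$
\pi_i(S)=\varphi_i(S\cap Y)\cup\sigma_i(S\cap G),
$$
where $\sigma_i$ comes from Lemma~\ref{lemma:outer} with $s=|S\cap G|$. The sets outside $\Omega$ are exactly the unions of a non-exceptional $I\subset Y$ and a non-anchored $U\subset G$ with $|I|+|U|=k$. Therefore $\pi_i$ permutes them, and so it is a permutation of $\binom Xk$.

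Fix $i\ne j$ and $S,S'\in\binom Xk$. Write
$$
(A,B)=(\pi_i(S),\pi_j(S)),\qquad(A',B')=(\pi_i(S'),\pi_j(S')).
$$
Both pairs are closed, by Lemmas~\ref{lemma:absorb} and~\ref{lemma:outer}. If $S$ or $S'$ lies in $\Omega$, then one of the pairs is also tied, and they intersect by Claim~\ref{claim:tied}.

Otherwise, each of $S$ and $S'$ is bad on fewer than $\ell/8$ panels. Hence there is a panel on which both are good and on which $c_i$ and $c_j$ differ. Let $I$ and $I'$ be the intersections of $S$ and $S'$ with this panel. On it, $A$ and $B$ are $I$ and $\varphi(I)$ in some order, and $A'$ and $B'$ are $I'$ and $\varphi(I')$ in some order. By Lemma~\ref{lemma:local}, some row of the panel lies in $A\cap B$, and this row meets $A'\cup B'$. So the pairs intersect in this case too.

Lemma~\ref{lemma:reformulation} now gives $P(n,k)\ge m$, which proves Theorem~\ref{thm:main}. \qed

\section{A Lower Bound for Packings}
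\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. The main step shows that deleting a few random points from $X$ is very unlikely to raise the density of a family by much. For $\A\subset\binom Xk$ and $R\subset X$, let $\alpha_R(\A)$ be the fraction of the $k$-subsets of $X\setminus R$ that belong to $\A$.

\begin{lemma}
\label{lemma:deletion}
Let $r\ge1$ be an integer with $k+r\le n/2$, and let $\lambda\ge1$ and $\gamma>0$. Let $\A\subset\binom Xk$ have density $\alpha$, and let $\R\subset\binom Xr$ have density $\beta>0$. If $\alpha_R(\A)\ge\gamma$ for every $R\in\R$, then
$$
\left(1-\frac{2r}{\lambda n}\right)\log\frac1\alpha\le\log\frac1\gamma+\frac{8e^\lambda}{q}\log\frac1{\beta\gamma}.
$$
\end{lemma}

This is an estimate of hypercontractive type. Approaching such estimates through relative entropy goes back to Ahlswede and G\'acs \cite{AG}; see also Nair \cite{Nair}. We give a direct proof of the form we need.

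Write $\KL(\mu\|\nu)$ for relative entropy. We use its chain rule, its monotonicity under taking marginals, and the variational inequality
\begin{equation}
\label{eq:variational}
\E_\mu\log F\le\KL(\mu\|\nu)+\log\E_\nu F,
\end{equation}
valid for $F\ge0$ that is positive on the support of $\mu$. Let $\Phi(x)=x\log x-x+1\ge0$ for $x\ge0$.

\begin{claim}
\label{claim:young}
For $x,y\ge0$ and $\lambda\ge1$, we have $(x-1)(1-y)\le\Phi(x)/\lambda+4e^\lambda\Phi(y)$.
\end{claim}

\begin{proof}
Put $u=1-y$ and $\psi(z)=e^z-1-z$. Maximizing over $x$ shows that $(x-1)z\le\Phi(x)+\psi(z)$ for every real $z$. Taking $z=\lambda u$, it is enough to prove $\psi(\lambda u)/\lambda\le4e^\lambda\Phi(y)$.

If $|u|\le1$, the power series of $\psi$ gives $\psi(\lambda u)\le u^2e^\lambda$. Also $\Phi(y)\ge u^2/4$, since $\Phi''\ge1/2$ on $(0,2]$. If $u<-1$, then $\psi(\lambda u)/\lambda\le|u|$, and convexity gives $\Phi(y)\ge|u|\Phi(2)\ge|u|/4$.
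\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:deletion}]
Choose $R$ uniformly from $\R$. Then choose a uniform member of $\A$ disjoint from $R$, and list its points in uniformly random order as $s_1,\ldots,s_k$. Let $\mu$ be the law of $(R,s_1,\ldots,s_k)$. Let $\nu$ be the law obtained in the same way from the full families $\binom Xr$ and $\binom Xk$. Then
\begin{equation}
\label{eq:total}
\KL(\mu\|\nu)=\log\frac1\beta+\E\log\frac1{\alpha_R(\A)}\le\log\frac1{\beta\gamma}.
\end{equation}

Fix $j\le k$, and condition $\mu$ on a value of $(s_1,\ldots,s_{j-1})$. Let $V=X\setminus\{s_1,\ldots,s_{j-1}\}$ and $v=|V|$. Under this conditional law, define:
\begin{itemize}
\item $a$, the relative entropy of $s_j$ with respect to the uniform law on $V$;
\item $b$, the average over $R$ of the relative entropy of $s_j$ given $R$ with respect to the uniform law on $V\setminus R$;
\item $d$, the relative entropy of $R$ with respect to the uniform law on $\binom Vr$.
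\end{itemize}
In each case the uniform law is the corresponding conditional law under $\nu$. For $x\in V$, set
$$
f(x)=v\Pr[s_j=x],\qquad g(x)=\frac vr\Pr[x\in R].
$$
Both functions have average $1$ on $V$, and $a=\E\log f(s_j)=\avg_V\Phi(f)$.

Apply \eqref{eq:variational} to the law of $s_j$ given $R$, with $F=f$, and use $\log z\le z-1$. Averaging over $R$ gives
\begin{equation}
\label{eq:step}
a-b\le\E\left[\avg_{V\setminus R}f\right]-1=\frac{r}{v-r}\bigl(1-\avg_V(fg)\bigr)=\frac r{v-r}\avg_V\bigl((f-1)(1-g)\bigr).
\end{equation}
Next apply \eqref{eq:variational} to the law of $R$, with $F(R)=\prod_{x\in R}g(x)$. By Maclaurin's inequality, the average of $F$ over $\binom Vr$ is at most $(\avg_Vg)^r=1$. Hence
$$
r\avg_V\Phi(g)=\E\log F(R)\le d .
$$
Combining this with \eqref{eq:step}, Claim~\ref{claim:young} and $v-r\ge n/2$, we get
\begin{equation}
\label{eq:onestep}
\left(1-\frac{2r}{\lambda n}\right)a\le b+\frac{8e^\lambda}{n}\,d .
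\end{equation}

Let $a_j,b_j,d_j$ be the averages of $a,b,d$ over $(s_1,\ldots,s_{j-1})$. By the chain rule, $\sum_ja_j$ is the relative entropy of $(s_1,\ldots,s_k)$ with respect to a uniform sequence of distinct points. This is at least $\log(1/\alpha)$, since the underlying set always lies in $\A$. The chain rule also gives $\sum_jb_j=\E\log(1/\alpha_R(\A))\le\log(1/\gamma)$. Finally, the chain rule and monotonicity give $d_j\le\KL(\mu\|\nu)$ for each $j$. Now average \eqref{eq:onestep}, sum over $j$, and use \eqref{eq:total}.
\end{proof}

For the rest of the section, let $n$ be large and let $q$ satisfy the hypothesis of Theorem~\ref{thm:lower} with $C=\max\{24,2400C_0\}$. Set
$$
\lambda=\log\frac{q}{24\log n},\qquad\delta=\frac{\lambda}{4\log q},\qquad r=\lfloor\delta n\rfloor .
$$
Then $1\le\lambda\le\log q\le\log n$, so $1/(4\log n)\le\delta\le1/4$. In particular, $r\ge1$ and $k+r\le n/2$. We also have
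\begin{equation}
\label{eq:delta}
\delta q\ge100C_0\log n .
\end{equation}
Indeed, if $q\ge\log^3n$, then $\lambda\ge\frac12\log q$ and $\delta\ge1/8$. Otherwise, $\log q\le3\log\log n$ and $\lambda\ge\frac12\log\log\log n$, so $\delta q\ge(C/24)\log n$.

\begin{claim}
\label{claim:half}
Let $\pi$ be a permutation of $\binom Xk$, and let $R,R'$ be independent uniform $r$-subsets of $X$. With probability greater than $1/2$, there is $S\in\binom Xk$ with $S\cap R=\emptyset$ and $\pi(S)\subset R'$.
\end{claim}

\begin{proof}
Fix $B\subset X$ of size $j$, where $1\le j\le k$. The family $\A_B=\{S:B\subset\pi(S)\}$ has density at most $q^{-j}$. Let $\beta$ be the probability that $\alpha_R(\A_B)>(5/q)^j$. If $\beta>n^{-2j}$, then Lemma~\ref{lemma:deletion} with $\gamma=(5/q)^j$ gives
$$
\left(1-\frac1{2\log q}\right)j\log q\le j\log q-j\log5+\frac{8e^\lambda}{q}\cdot3j\log n .
$$
The last term equals $j$, so this says $\log5\le3/2$, which is false. Thus $\beta\le n^{-2j}$.

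By a union bound over $B$, outside an event of probability at most $\sum_{j\ge1}n^jn^{-2j}\le2/n$, the set $R$ has the following property: if $S$ is a uniform $k$-subset of $X\setminus R$, then $\pi(S)$ is $(q/5)$-spread.

Fix such an $R$. By \eqref{eq:delta}, $q/5\ge(10C_0/\delta)\log(10n)$. So Theorem~\ref{thm:spread}, with $w=n$, shows that $W\sim\U(X,\delta/10)$ contains $\pi(S)$ for some $S$ disjoint from $R$, with probability at least $9/10$. We may couple $W$ and $R'$ so that $W\subset R'$ whenever $|W|\le r$. By Markov's inequality, $\Pr[|W|>r]\le1/10$. The total failure probability is therefore at most $2/n+1/5<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\pi$ be any permutation of $\binom Xk$. Apply Claim~\ref{claim:half} to $\pi$ and $(R,R')$, and also to $\pi^{-1}$ and $(R',R)$. With positive probability both conclusions hold. We then have $k$-sets $S,S'$ with
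$$
S\cap R=\emptyset,\qquad\pi(S)\subset R',\qquad\pi(S')\cap R'=\emptyset,\qquad S'\subset R .
$$
Thus $S\cap S'=\emptyset$ and $\pi(S)\cap\pi(S')=\emptyset$. Taking $\pi=\pi_2\circ\pi_1^{-1}$ shows that no two permutations satisfy the condition of Lemma~\ref{lemma:reformulation}. Hence $P(n,k)=1$.
\end{proof}

\section{Related Works and Open Problems}
\label{sec:related}

\paragraph{Sunflowers.}
The spread lemma shows that any $(Cr\log w)^w$ sets of size $w$ contain a sunflower with $r$ petals, for an absolute constant $C$ \cite{ALWZ,Rao,BCW}. More recent progress has been algebraic. Buci\'c, He and Lee \cite{BHL} proved the Erd\H{o}s--Szemer\'edi sunflower conjecture. Costa and Della Fiore \cite{CDF} report that a preprint by OpenAI proves the Erd\H{o}s--Rado conjecture. We have not seen that preprint, and we use none of these algebraic results.

\paragraph{Intersecting set systems.}
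The example of \cite{LSZ} shows that constant spread does not force two disjoint sets. Conjecture~\ref{conj:packing} predicted that exact uniformity on each of two halves would be enough, once $q$ is a large constant. Theorem~\ref{thm:main} shows that it is not enough until $q$ has order at least $\log n/\log\log n$, the same scale as in that example.

\paragraph{The remaining gap.}
We have not determined the order of $k_0(n)$. The argument of Section~\ref{sec:lower} applies Theorem~\ref{thm:spread} as a black box, so it cannot work for $q=o(\log n)$. We expect the construction to give the correct order.

\begin{conjecture}
$k_0(n)=\Theta(n\log\log n/\log n)$.
\end{conjecture}

For fixed $q$ and large $n$, Theorem~\ref{thm:main} gives $\log P(n,k)\ge q^{-O(q)}n$, whereas counting edges gives only $\log P(n,k)=O(n/q^2)$. It is open whether the true rate decays exponentially in $q$.

\end{document}
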